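\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\vH}{\mathcal H}
\newcommand{\vL}{\mathcal L}
\newcommand{\vV}{\mathcal V}
\newcommand{\gM}{\mathfrak M}
\newcommand{\sk}{\mathsf k}
\newcommand{\sr}{\mathsf r}
\newcommand{\sP}{\mathsf p}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dist}{dist}
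\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Kramers-Fokker-Planck equation with a growing force]{The Kramers-Fokker-Planck equation with a decaying potential and a growing force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q84, 35B40, 47A55, 82C40}
\keywords{Kramers-Fokker-Planck equation, oscillating potentials, large-time asymptotics, velocity averaging, low-energy resolvent}

\begin{abstract}
We determine how large the force of a decaying potential can be before the Kramers-Fokker-Planck semigroup in $\R^n$ ceases to behave like the heat semigroup. Let $V=O(|x|^{-\rho})$, $\rho>0$, and $\na V=O(|x|^{\mu})$. For $n\ge2$, the decay rate $t^{-n/2}$ in weighted $L^2$-spaces holds for all such potentials if and only if $\mu\le\frac34\rho$. The asymptotics given by $(4\pi t)^{-n/2}$ times the Maxwell-Boltzmann distribution holds for all of them if and only if $\mu<\frac34\rho$. For $n=1$ both properties hold for every $C^1$ potential tending to zero. We also find the sharp exponent of the remainder.
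\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behavior, as $t\to+\infty$, of the Kramers-Fokker-Planck (KFP) equation $\partial_tu+Pu=0$, where
\[
P=-\Delta_v+\frac14|v|^2-\frac n2+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad(x,v)\in\R^{2n}.
\]
The potential is real-valued and satisfies
\begin{equation}\label{ass}
V\in C^1(\R^n),\qquad V(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
The Maxwell-Boltzmann distribution $\gM=(2\pi)^{-n/4}e^{-|v|^2/4-V(x)/2}$ solves $P\gM=0$. For confining potentials it is square integrable and attracts the solutions (\cite{hln,hrn,v}). Under \eqref{ass} it is not, and one expects solutions to look locally like a multiple of $t^{-n/2}\gM$.

This was proved by scattering methods under the condition
\begin{equation}\label{old}
|V(x)|+\w x|\na V(x)|\le C\w x^{-\rho}
\end{equation}
with $\rho$ large enough, by Wang \cite{w2} for $n=3$, by Novak and Wang \cite{nw} for $n=1$, and by Pan, Wang and Zhu \cite{pwz} for $n\ge4$. The main theorem of \cite{pwz} gives the decay rate $t^{-n/2}$ for odd $n\ge5$ and $\rho>1$. It gives the leading term for $n\ge4$ and $\rho>n-1$, with a remainder $O(t^{-n/2-\ep})$ for some $\ep>0$. The case $n=2$ is left open there. Upper bounds of order $t^{-n/2}$ have also been derived from Nash's inequality, in \cite{bdmms} for $V=0$ and by Gaddy \cite{ga} when $V$ and $\na V$ are bounded. For spectral results on long-range potentials, see \cite{w4}.

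In all these works on non-confining potentials the force is bounded, although the expected leading term involves only $V$. We ask which condition on the force is really needed. It turns out that in dimension one none is. In higher dimensions the force may grow, up to a precise threshold.

Let $\vH^s=L^2(\R^{2n},\w x^{2s}dxdv)$, and let $\vL(s,-s)$ be the space of bounded operators from $\vH^s$ to $\vH^{-s}$. The closure of $P|_{C_0^\infty}$ is maximally accretive (Lemma \ref{real}), and we put $S(t)=e^{-tP}$. The local sizes of the potential and of the force are
\[
a(x)=\sup_{|y-x|\le1}|V(y)|,\qquad F(x)=1+\sup_{|y-x|\le1}|\na V(y)| .
\]
Set
\begin{equation}\label{Om}
\Om=aF+a^{3/2}F^2\quad\text{if }n\ge2,\qquad\qquad\Om=\min(aF,a^{1/2})\quad\text{if }n=1 .
\end{equation}
For $n\ge2$, $\Om$ is bounded, or tends to zero, exactly when $a^{3/4}F$ does. For $n=1$, it always tends to zero.

\begin{theorem}\label{main}
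Let $n\ge1$ and $s>\frac n2$, and assume \eqref{ass}.

(a). If $\Om$ is bounded, then $\|S(t)\|_{\vL(s,-s)}\le C\w t^{-n/2}$ for $t>0$.

(b). If $\Om(x)\to0$ as $|x|\to\infty$, then $(4\pi t)^{n/2}S(t)\to\w{\cdot,\gM}\gM$ in $\vL(s,-s)$ as $t\to+\infty$.

(c). If $\Om(x)=O(|x|^{-\kappa})$ with $\kappa>0$, then for every $\ep\in\,]0,1[$ with $2\ep\le\min(\kappa,s-\frac n2)$,
\begin{equation}\label{exp}
S(t)=\frac1{(4\pi t)^{n/2}}\w{\cdot,\gM}\gM+O(t^{-\frac n2-\ep})\qquad\text{in }\vL(s,-s).
\end{equation}
\end{theorem}

To test these conditions, let $\rho>0$ and $\mu\ge-1-\rho$, and consider the potentials such that
\begin{equation}\label{power}
|V(x)|\le C_0\w x^{-\rho},\qquad|\na V(x)|\le C_0\w x^{\mu}.
\end{equation}
They satisfy $\Om=O(|x|^{-\kappa})$ with
\begin{equation}\label{kappa}
\kappa=\begin{cases}\rho&\text{if }\mu\le0,\\ \rho-\mu&\text{if }0\le\mu\le\rho/2,\\ \frac32\rho-2\mu&\text{if }\mu\ge\rho/2\text{ and }n\ge2,\\ \rho/2&\text{if }\mu\ge\rho/2\text{ and }n=1.\end{cases}
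\end{equation}
Each part of Theorem \ref{main} is sharp in these classes.

\begin{theorem}\label{sharp}
Let $\kappa$ be given by \eqref{kappa}. There are a smooth $V$ satisfying \eqref{power} for some $C_0$, and $u_0\in\mathcal S(\R^{2n})$ with $\w{u_0,\gM}=1$, such that $p(t)=\w{S(t)u_0,u_0}$ behaves as follows when $t\to+\infty$.

(a). If $\kappa<0$, that is, $n\ge2$ and $\mu>\frac34\rho$, then $t^{n/2}p(t)$ is unbounded.

(b). If $\kappa=0$, that is, $n\ge2$ and $\mu=\frac34\rho$, then $t^{n/2}p(t)$ has no limit.

(c). If $0<\kappa<2$, then $t^{\frac n2+\ep}\big(p(t)-(4\pi t)^{-n/2}\big)$ is unbounded for every $\ep>\kappa/2$.

\noindent Moreover, \eqref{exp} fails for every potential if $2\ep>s-\frac n2$, and it fails for $V=0$ if $\ep>1$.
\end{theorem}

\begin{rmk}
Condition \eqref{old} is the case $\mu=-1-\rho$, so Theorem \ref{main} contains the main theorem of \cite{pwz} and extends it to all $n\ge1$ and $\rho>0$. It also applies to $V=\w x^{-\rho}\sin(\w x^\nu)$ for $0<\nu<1+\frac74\rho$, whose force is unbounded when $\nu>1+\rho$. In the classes \eqref{power}, the only remainder exponent which we do not decide is $\ep=1$. The sharpness concerns classes of potentials: we do not claim that the conditions on $\Om$ are necessary for an individual $V$.
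\end{rmk}

The term $\na V\cdot\na_v$ is no longer a relatively compact perturbation. We remove it with a corrector built by the frequency splitting of the velocity averaging lemmas \cite{glps}. In dimension one we use instead a function of the energy, as in the low-friction limit (see \cite{hp}). A Schur complement then reduces the low-energy problem to the $x$-variables. There the perturbation has size $\Om$, which is the square of the size of the corrector. The counterexamples come from particles trapped in narrow curved valleys of $V$, a mechanism known in physics as channeling in bent crystals \cite{ts}.

Section 2 collects facts valid for all bounded potentials. The corrector is constructed in Section 3, and the resolvent is expanded near zero in Section 4. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\section{Preliminaries}

In this section $V$ is bounded and of class $C^1$. We write $X\ls Y$ for $X\le CY$. Let $m=e^{-V}$ and let $\gamma$ be the standard Gaussian measure on $\R^n_v$. The substitution $u=\gM f$ is unitary from $L^2(m\,dxd\gamma)$, with norm $\|\cdot\|_m$, onto $\vH^0$. It turns $P$ into
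\[
L=\N+\A,\qquad\N=-\Delta_v+v\cdot\na_v,\qquad\A=v\cdot\na_x-\na V\cdot\na_v .
\]
We write $L_0$ for $L$ when $V=0$. Let $\K=L^2(dxd\gamma)$, with norm $\|\cdot\|$, and let $\K^\pm$ be the spaces with norms $\|f\|_\pm=\|(1+\N)^{\pm1/2}f\|$. The operators $v_i$ and $\partial_{v_i}$ are bounded from $\K^+$ to $\K$ and from $\K$ to $\K^-$. Put $\Pi f=\int f\,d\gamma$ and $Jf(x,v)=f(x,-v)$. Let $f^e,f^o$ be the even and odd parts of $f$ in $v$. Then
\[
\|f^o\|\le\|f-\Pi f\|\le\|\na_vf\|,\qquad\|\N f\|_-\le\|\na_vf\|.
\]
We use the bilinear pairings $(f,g)=\int fg\,dxd\gamma$, $(f,g)_m=(mf,g)$ and $[f,g]=(f,Jg)$. Finally, $\D=\{f\in\K^+;\ \A f\in\K^-\}$ and $L^2_\sigma=L^2(\R^n,\w x^{2\sigma}dx)$.

\begin{lemma}\label{real}
For $f,g\in\D$ one has $(\A f,g)_m=-(f,\A g)_m$ and $[mLf,g]=[f,mLg]$. The operator $L$ with domain $\{f\in\D;\ Lf\in\K\}$ is maximally accretive, and $C_0^\infty$ is a core for $L$ and for $P$. If $V_k\to V$ in $C^1_{\rm loc}$, the corresponding semigroups converge strongly to $S(t)$. The semigroup $e^{-tL}$ contracts the norm of $L^1(m\,dxd\gamma)$.
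\end{lemma}

\begin{proof}
Since $vf\in\K$ for $f\in\K^+$, truncations in $x$ converge in the graph norms. On functions with bounded support in $x$, the operator $\na V\cdot\na_v$ is bounded from $\K^+$ to $\K$. We may therefore mollify in $x$, which commutes with $\N$ and $v\cdot\na_x$, and then approximate in $v$. This proves the density of $C_0^\infty$ in $\D$ and in the domains, and hence the two identities.

For $\la>0$, the energy identity shows that $L+\la:\D\to\K^-$ is injective with closed range. If $g\in\K^+$ satisfies $[m(L+\la)f,g]=0$ for all $f\in\D$, then $(L+\la)g=0$, so that $g\in\D$ and $g=0$. Thus $L+\la$ is onto. The convergence follows from the Trotter-Kato theorem. For $V\in C_0^\infty$, $e^{-tL}$ is a Markov semigroup with invariant measure $m\,dxd\gamma$. The $L^1$ bound passes to the limit by Fatou's lemma.
\end{proof}

The next result exploits the symmetry $J$, whose use for locating the spectrum of KFP operators goes back to \cite{hhs}. Fix $\la_1\in\,]0,\frac14]$. For $t>1/\la_1$, let $\Gamma_t$ be the upward contour made of the arc $|\la|=1/t$, $|\arg\la|\le\frac{3\pi}4$, the segments $\arg\la=\pm\frac{3\pi}4$, $1/t\le|\la|\le\la_1$, and two vertical half-lines.

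\begin{prop}\label{resol}
For $|\la|\le\frac14$ and $\la\notin\R_-=\,]-\infty,0]$, one has $\|(L+\la)^{-1}\|\ls\dist(\la,\R_-)^{-1}$. For every $N\ge1$,
\begin{equation}\label{contour}
(-t)^Ne^{-tL}=\frac1{2\pi i}\int_{\Gamma_t}e^{t\la}\,\partial_\la^N(L+\la)^{-1}d\la
\end{equation}
weakly, and the vertical half-lines contribute $O(e^{-ct})$ in operator norm.
\end{prop}

\begin{proof}
Let $\Re\la\ge-\frac14$, $\Im\la\ne0$ and $g=(L+\la)f$. The energy identity gives $\|f^o\|_m^2\le\|g\|_m\|f\|_m+\frac14\|f\|_m^2$. Since $[mLf,\bar f]$ is real,
\[
|\Im\la|\,\big|\|f\|_m^2-2\|f^o\|_m^2\big|\le\|g\|_m\|f\|_m .
\]
Hence $\|f\|_m\le(4+2|\Im\la|^{-1})\|g\|_m$. By connectedness, $L+\la$ is invertible for all these $\la$. Together with accretivity this proves the first claim.

For the second we follow the usual proof of the Gearhart-Pr\"uss theorem. The function $\tau\mapsto\|(L+1+i\tau)^{-1}f\|$ tends to $0$ at infinity and has $L^2$-norm $O(\|f\|)$, by Plancherel's theorem. By the resolvent identity it dominates $c\|(L+\la)^{-1}f\|$ when $-\frac14\le\Re\la\le1$ and $\Im\la=\tau$, $|\tau|\ge\la_1/2$. The same holds for $L^*$. As $N+1\ge2$, we can invert the Laplace transform on $\Re\la=1$ and move the contour to $\Gamma_t$. The bound on the half-lines follows from the Cauchy-Schwarz inequality.
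\end{proof}

By a \emph{weight} we mean a positive locally Lipschitz function $w(x)$ with $|\na\log w|\le C_w\w x^{-1}$. Constants will depend on $w$ only through $C_w$. A weight satisfies $w(x)\ls\w{x-y}^Cw(y)$. A Fourier multiplier whose symbol is bounded with all its derivatives has rapidly decaying norms between distant unit balls, so it is bounded on $L^2(w^2dx)$. Put $|\xi|_*=\min(1,|\xi|)$.

\begin{lemma}\label{mult}
Let $|\sigma|<\frac n2$ and suppose $|\partial^\beta q(\xi)|\le C_\beta|\xi|_*^{-d-|\beta|}$ for all $\beta$. If $d=0$, then $q(D)$ is bounded on $L^2(w^2dx)$ for $w=\min(\w x,T)^\sigma$, uniformly in $T\in[1,\infty]$. If $0<d<\sigma+\frac n2$, then $q(D)$ is bounded from $L^2_\sigma$ to $L^2_{\sigma-d}$.
\end{lemma}

\begin{proof}
By the preceding remark we may assume that $q$ has compact support. The functions $w^2$ are uniformly in the Muckenhoupt class $A_2$, and Mikhlin multipliers are bounded on $L^2$ with such weights \cite{kw}. For $d>0$, write $q$ as a Mikhlin multiplier times $|\xi|^{-d}\chi(\xi)$ with $\chi\in C_0^\infty$. The second factor has a kernel $O(\w{x-y}^{d-n})$, and Schur's test with the function $\w x^{-n/2}$ applies.
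\end{proof}

\section{A corrector for the force}

From now on we assume \eqref{ass}. For $j\in\frac1{4n}\mathbb Z^n$, let $B_j$ and $B_j^*$ be the balls of center $j$ and radii $\frac12$ and $1$. Let $\chi_j\in C_0^\infty(B_j)$ be a partition of unity by translates of one function. For a smooth vector field $\Xi(x,v)$ put
\[
|\Xi|_j=\sup\{e^{-|v|}|\partial^\beta_{x,v}\Xi(x,v)|;\ x\in B_j^*,\ v\in\R^n,\ |\beta|\le n+2\}.
\]

\begin{lemma}\label{corr}
Let $\eta\in C_0^\infty(B_j)$ with $\|\eta\|_{H^1}\le1$, and let $|\Xi|_j\le1$. There are $\Psi\in\D$ and $r\in\K^-$, supported in $x\in B_j^*$, such that $\eta\,\na V\cdot\Xi=\A\Psi+r$ and, uniformly in $j$,
\begin{equation}\label{c1}
\|\Psi\|_++\|r\|_-\ls\Om(j)^{\frac12},\qquad\|\Pi r\|\ls a(j)^{\frac16}\Om(j)^{\frac12},\qquad|(\Psi,\na V\cdot\Xi')_m|\ls\Om(j)\,|\Xi'|_j
\end{equation}
for every vector field $\Xi'$.
\end{lemma}

\begin{proof}
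Write $a,F$ for $a(j),F(j)$. We may assume $a>0$. Recall that $a\le\sup|V|$ and $F\ge1$.

{\bf 1. The case $n\ge2$, or $n=1$ and $aF\le a^{1/2}$.} Let $\delta=\max(a^{1/2},(a/F)^{1/3})$. Then
\begin{equation}\label{delta}
F^2\delta^3\ls\Om(j),\qquad a\le\delta^2,\qquad a\le F\delta^3,\qquad\delta\ls a^{1/3}.
\end{equation}
The function $U=\eta V$ satisfies $\|U\|\le a$ and $\|\na U\|\ls F$. Take an odd $Z\in C_0^\infty(\R)$ with $Z(y)=y$ near $0$. The function $Y=(1-Z')/y$ is odd, belongs to $H^1(\R)$, and is $O(1/|y|)$. With $y=v\cdot\xi/(\delta|\xi|)$, define $\psi$ and $q$ by their Fourier transforms in $x$:
\[
\widehat\psi=\delta^{-1}Y(y)\frac{\xi}{|\xi|}\widehat U(\xi),\qquad\widehat q=i\delta Z(y)|\xi|\widehat U(\xi).
\]
Then $(v\cdot\na_x)\psi=\na U-\na_vq$. In $L^2(e^{-|v|^2/4}dxdv)$, Plancherel's theorem gives
\begin{equation}\label{psi}
\psi=O(a\delta^{-1/2}),\qquad\na_v\psi=O(a\delta^{-3/2}),\qquad q=O(F\delta^{3/2}).
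\end{equation}

Velocity averages are smaller. If $g(x,v)$ is supported in $x\in B_j^*$ and its derivatives of order at most $n+1$ are $O(e^{-|v|^2/4})$, then
\begin{equation}\label{aver}
\Big\|\int\psi\,g\,dv\Big\|\ls a,\qquad\Big\|\int q\,g\,dv\Big\|\ls F\delta^2 .
\end{equation}
Indeed, $|\int\psi(x,v)g(x,v)dv|\le\int_{B_j^*}|\int\psi(x,v)\,\partial_{z_1}\cdots\partial_{z_n}g(z,v)dv|\,dz$, and likewise for $q$. So it suffices to treat functions $g(v)$, for which \eqref{aver} is a bound on two Fourier multipliers. We have $\int\delta Z(y)g\,dv=O(\delta^2)$. We also have $\int\delta^{-1}Y(y)g\,dv=O(1)$, since $|\delta^{-1}Y(y)|\ls|\xi|/|v\cdot\xi|$ and only the part of $g$ which is odd in the direction $\xi$ contributes.

Multiply $\Xi$ by a cut-off in $C_0^\infty(B_j^*)$ equal to $1$ on $B_j$, and set $\Psi=\psi\cdot\Xi$. Then
\[
r=-V\na\eta\cdot\Xi+\Xi\cdot\na_vq-\psi\cdot(v\cdot\na_x)\Xi+\na V\cdot\na_v\Psi .
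\]
By \eqref{psi}, $\|\Psi\|_+\ls a\delta^{-3/2}$ and $\|r\|_-\ls a+F\delta^{3/2}+Fa\delta^{-1/2}$. Both are $O(F\delta^{3/2})$ by \eqref{delta}. Integrating by parts in $v$ and using \eqref{aver}, we get $\|\Pi r\|\ls F\delta^2+aF\ls\delta^{1/2}F\delta^{3/2}$. Finally, \eqref{aver} gives $|(\Psi,\na V\cdot\Xi')_m|\ls aF|\Xi'|_j$.

{\bf 2. The case $n=1$ and $\Om(j)=a^{1/2}$.} Let $h$ be smooth, with $h(e)=0$ for $e\le3$ and $h(e)=\sqrt e$ for $e\ge4$. For $|y|\le a$ put $\tilde v(v,y)=\sgn(v)\sqrt a\,h((v^2+2y)/a)$. This function is smooth, and
\[
|\tilde v-v|\ls\frac a{|v|+\sqrt a},\qquad|\partial_v\tilde v-1|\ls\frac a{(|v|+\sqrt a)^2}.
\]
Define
\[
\Psi^0(x,v,y)=\eta(x)\int_v^{\tilde v(v,y)}\Xi(x,v')dv',\qquad\Psi(x,v)=\Psi^0(x,v,V(x)).
\]
Then $\|\Psi\|_+\ls a^{1/4}$. Since $\A[\tilde v(v,V(x))]=0$, we have $r=-v(\partial_x\Psi^0)(x,v,V(x))$, and so $\|r\|\ls a$. Integration in $x$ gives
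\[
(\Psi,V'\Xi')_m=-\iint\int_0^{V(x)}e^{-y}\,\partial_x(\Psi^0\Xi')(x,v,y)\,dy\,dxd\gamma=O(a^{3/2})|\Xi'|_j .\qedhere
\]
\end{proof}

Put $\Lambda=\na_x\w{D_x}^{-1}$, so that $\|\Lambda\varrho\|=\|\na\varrho\|_{H^{-1}}$. For bounded forces, the next inequality follows by testing against $v\cdot\eta(x)$, as in \cite{aamn}. Here the test function has to be corrected.

\begin{prop}\label{poinc}
If $\Om$ is bounded, then $\|\Lambda\Pi f\|\ls\|\na_vf\|+\|Lf\|_-$ for all $f\in\D$.
\end{prop}

\begin{proof}
Let $\varrho=\Pi f$, let $\eta\in C_0^\infty(\R^n)$ be a vector field with $\|\eta\|_{H^1}\le1$, and put $\eta_j=\chi_j\eta$. Fix a large $T$. For $|j|\le T$ let $\Phi_j=m^{-1}v\cdot\eta_j$. For $|j|>T$, Lemma \ref{corr} with constant $\Xi$ gives $\eta_j\cdot\na V=\A\Psi_j+r_j$. We then let $\Phi_j=v\cdot\eta_j+\Psi_j$, so that $\A\Phi_j=v\cdot\na_x(v\cdot\eta_j)-r_j$. The sum $\Phi=\sum\Phi_j$ satisfies $\|\Phi\|_++\|\A\Phi\|_-\le C_T$.

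Let $e_j=m\Pi\A\Phi_j-\na\cdot\eta_j$. Since $m\Pi\A\Phi_j=\na\cdot(m\Pi(v\Phi_j))$, we have $\int e_j=0$, and $e_j=0$ for $|j|\le T$. For $|j|>T$, $e_j=(m-1)\na\cdot\eta_j-m\Pi r_j$, whence $\|e_j\|\ls a(j)^{1/6}\|\eta_j\|_{H^1}$. If $\varrho_j$ is the mean of $\varrho$ on $B_j^*$, then
\[
(\varrho,\na\cdot\eta)=-(\A f,\Phi)_m-(f-\varrho,\A\Phi)_m-\sum_j(\varrho-\varrho_j,e_j).
\]
Moreover $\sum_j\|\varrho-\varrho_j\|^2_{L^2(B_j^*)}\ls\int_{|y|\le2}\|\varrho(\cdot+y)-\varrho\|^2dy\ls\|\Lambda\varrho\|^2$. Taking the supremum over $\eta$, we obtain
\[
\|\Lambda\varrho\|\le C_T(\|\na_vf\|+\|Lf\|_-)+C\sup_{|j|>T}a(j)^{1/6}\,\|\Lambda\varrho\| .
\]
The last term is absorbed when $T$ is large.
\end{proof}

\section{Low-energy resolvent expansions}

In this section $\Om\to0$ at infinity. We fix $\theta\in\,]0,2[$ with $\theta\le s-\frac n2$, and set
\[
\varpi(R)=R^{-\theta}+\sup_x\Om(x)\min(1,\w x/R)^\theta,\qquad R\ge1 .
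\]
This function decreases to $0$, and $R^\theta\varpi(R)$ is nondecreasing. We also write $\varpi$ for the weight $\varpi(\w x)$, so that $a\ls\Om\le\varpi$. If $\Om=O(|x|^{-\theta})$, then $\varpi(R)\ls R^{-\theta}$. When $n=1$ and $\theta\ge1$, we assume that $\Om=O(|x|^{-\theta})$.

\subsection{Reduction to the position variables}
Let $\I\phi(x,v)=\phi(x-v)$. Then $L_0\I=-\I\Delta$; this is the lowest branch of eigenfunctions of the free operator used in \cite{w2}. Choose an even $\varphi\in C_0^\infty(\R^n)$ with $0\le\varphi\le\varphi(0)=\beta_0$, where $2\beta_0^2=\inf m\le1$. Put
\[
\Theta=\I\varphi(D),\qquad\Theta'f=\varphi(D)\int f(x-v,v)\,d\gamma,\qquad K=\Theta\Theta',\qquad b(\xi)=\varphi(\xi)^2e^{-2|\xi|^2}.
\]
One has $[\Theta\alpha,f]=(\alpha,\Theta'f)$, $\|\Theta'\|\le\beta_0$ and $K\I=\I b(D)$. These operators are bounded in all weighted spaces, because $\gamma$ has moments of all orders.

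\begin{lemma}\label{green}
There is $\la_0>0$ such that $G(\la)=(m(L+\la)+K)^{-1}:\K^-\to\D$ exists and is holomorphic for $|\la|\le\la_0$. It is symmetric for $[\cdot,\cdot]$. For every weight $w$, the operator $wG(\la)w^{-1}$ is bounded from $\K^-$ to $\D$, uniformly in $\la$.
\end{lemma}

\begin{proof}
Let $f\in\D$ be real and $g=(mL+K)f$. Since $(Kf,f)=\|\Theta'f^e\|^2-\|\Theta'f^o\|^2$,
\[
\beta_0^2\|\na_vf\|^2+\|\Theta'f^e\|^2\le\|g\|_-\|f\|_+ .
\]
Now $\Theta'\Pi f=\varphi(D)e^{\Delta/2}\Pi f$, so $\|\Pi f\|\ls\|\Lambda\Pi f\|+\|\Theta'f^e\|+\|\na_vf\|$. Also $\|Lf\|_-\ls\|g\|_-+\|\Theta'f^e\|+\|\na_vf\|$. Proposition \ref{poinc} therefore gives $\|f\|_+\ls\|g\|_-$. Surjectivity follows from the symmetry as in Lemma \ref{real}, and a Neumann series handles small $\la$.

For the weights we use the Combes-Thomas argument. The weight $w_A=w(\cdot/A)$ is equivalent to $w$. Conjugation by $w_A$ changes $m(L+\la)+K$ by $-m\,v\cdot\na\log w_A+w_AKw_A^{-1}-K$. This is $O(1/A)$ from $\K^+$ to $\K^-$, so the conjugated operator is invertible for large $A$. The inverses in two weighted spaces agree, since both spaces lie in a third one.
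\end{proof}

On $L^2(\R^n_x)$ define the symmetric operator $\E(\la)=1-\Theta'G(\la)\Theta$. For small $\la\notin\R_-$, the resolvent identity gives
\begin{equation}\label{schur}
\E^{-1}=1+\Theta'(L+\la)^{-1}m^{-1}\Theta,\qquad(L+\la)^{-1}m^{-1}=G+G\Theta\,\E^{-1}\Theta'G .
\end{equation}
Let $G_0$ and $\E_0$ be the corresponding operators for $V=0$, with the same $\varphi$. Then
\[
G_0\Theta=\I c_\la(D),\qquad c_\la=\frac{\varphi}{|\xi|^2+\la+b},\qquad\E_0=\frac{|D|^2+\la}{|D|^2+\la+b(D)} .
\]
We decrease $\la_0$ so that these denominators stay away from $0$, and we put $\B=\E-\E_0$.

\begin{prop}\label{red}
One has $\E(0)\ge c\Lambda^*\Lambda$ for some $c>0$. If $w,w'$ are weights with $ww'=\varpi$, then for $|\la|\le\la_0$ and $\alpha,\alpha'\in L^2$,
\begin{equation}\label{B}
|(\B(0)\alpha,\alpha')|\ls\|w\Lambda\alpha\|\,\|w'\Lambda\alpha'\|,\qquad|((\B(\la)-\B(0))\alpha,\alpha')|\ls|\la|\,\|w\alpha\|\,\|w'\alpha'\| .
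\end{equation}
\end{prop}

\begin{proof}
Let $\alpha$ be real, $f=G(0)\Theta\alpha$ and $e=\E(0)\alpha$. Then $mLf=\Theta e$ and $\alpha=e+\Theta'f$. Since $Jf=f-2f^o$,
\[
(e,\alpha)=\|e\|^2+[mLf,f]=\|e\|^2+\|\na_vf\|_m^2-2(\Theta e,f^o)\ge c(\|e\|^2+\|\na_vf\|^2),
\]
by the choice of $\beta_0$. Proposition \ref{poinc} gives $\|\Lambda\alpha\|\ls\|e\|+\|\na_vf\|$, and the first claim follows.

Next let $\phi=c_\la(D)\alpha$. Then $(m(L+\la)+K)\I\phi=\Theta\alpha+h$, where
\begin{equation}\label{h}
h=(m-1)\I(\la-\Delta)\phi+m\na V\cdot\I\na\phi=\la(m-1)\I\phi-\na_x\cdot\big((m-1)\I\na\phi\big).
\end{equation}
Put $\phi_j=|\I\na\phi|_j+|\la|^{1/2}|\I\phi|_j$. Sobolev's inequality on unit balls and the compact support of $c_\la$ give
\[
\Big(\sum_jw(j)^2\phi_j^2\Big)^{1/2}\ls M:=\|w\Lambda\alpha\|+|\la|^{1/2}\|w\alpha\| .
\]
Lemma \ref{corr} gives $\chi_j\na V\cdot\I\na\phi=\A\Psi_j+r_j$. Thus $\chi_jh=(m(L+\la)+K)\Psi_j+\tilde r_j$, with
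\[
\tilde r_j=mr_j-m(\N+\la)\Psi_j-K\Psi_j+\chi_j(m-1)\I(\la-\Delta)\phi .
\]
The sums $\Psi=\sum\Psi_j$ and $\tilde r=\sum\tilde r_j$ converge in $\K^+$ and $\K^-$, and
\begin{equation}\label{small}
\|w\varpi^{-1/2}\Psi\|_++\|w\varpi^{-1/2}\tilde r\|_-\ls M,\qquad G\Theta\alpha=\I\phi-\Psi-G\tilde r .
\end{equation}
We mark with primes the same objects built from $\alpha'$ and $w'$. By symmetry,
\[
(\B\alpha,\alpha')=[\Psi+G\tilde r,\Theta\alpha']=[\Psi,\Theta\alpha']+[\tilde r,\I\phi'-\Psi'-G\tilde r'],
\]
and $[\tilde r_j,\I\phi']=[\chi_jh,\I\phi']-[\Psi_j,\Theta\alpha'+h']$. Therefore
\[
(\B\alpha,\alpha')=\sum_j[\chi_jh,\I\phi']-\sum_j[\Psi_j,h']-[\tilde r,\Psi'+G\tilde r'].
\]
The last term is $O(MM')$ by \eqref{small} and Lemma \ref{green}. The first expression in \eqref{h} and the estimates \eqref{c1} give $|[\Psi_j,h']|\ls\Om(j)\phi_j\phi_j'$, so the middle sum is $O(MM')$. By the second expression in \eqref{h} and $\sum\na\chi_j=0$, the first sum equals
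\[
\int(m-1)\big(\la\,\phi(x-v)\phi'(x+v)+\na\phi(x-v)\cdot\na\phi'(x+v)\big)\,dxd\gamma=O(MM').
\]
Thus $|(\B(\la)\alpha,\alpha')|\ls MM'$. For $\la=0$ this is the first estimate in \eqref{B}. The second follows from the Schwarz lemma, because $M\ls\|w\alpha\|$.
\end{proof}

\subsection{Expansion near zero}
Let $N=n+2$. The results of this subsection are stated for $\la\to0$ with $|\arg\la|\le\frac{3\pi}4$.

\begin{prop}\label{low}
As an operator from $L^2_s$ to $L^2_{-s}$,
\[
\partial_\la^N(\E^{-1}-\E_0^{-1})=O\big(|\la|^{\frac n2-1-N}\varpi(|\la|^{-1/2})\big).
\]
\end{prop}

\begin{proof}
Let $\alpha,\alpha'$ be in the unit ball of $L^2_s$, and put $\Phi(\la)=((\E^{-1}-\E_0^{-1})\alpha,\alpha')$. Take an even $\chi\in C_0^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. For $R\ge1$ set
\[
\sk=R^{-2}\chi(RD),\qquad\|u\|_{R,w}=\|w\Lambda u\|+R^{-1}\|wu\|,
\]
and let $\|\cdot\|_R^*$ be the norm dual to $\|\cdot\|_{R,1}$. By Proposition \ref{red}, there is a small $c_1>0$ such that $\Re((\E+\sk)u,\bar u)\ge c\|u\|_{R,1}^2$ for $|\la|<c_1R^{-2}$. Thus $H=(\E+\sk)^{-1}$ is holomorphic in this disc, and $\|Hg\|_{R,1}\ls\|g\|_R^*$. The same holds for $H_0=(\E_0+\sk)^{-1}$, whose symbol satisfies
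\begin{equation}\label{H0}
|\partial^\beta H_0(\xi)|\le C_\beta(|\xi|_*+R^{-1})^{-2-|\beta|}.
\end{equation}
For $\la\notin\R_-$ in the disc, let $Z=R^{-2}\dist(\la,\R_-)^{-1}\ge1$. By \eqref{schur} and Proposition \ref{resol}, $\E^{-1}$ and $\E_0^{-1}$ have norm $O(ZR^2)$. Hence
\begin{equation}\label{split}
\E^{-1}=H+H\sk H+H\sk\,\E^{-1}\sk H,\qquad|(\E^{-1}g,g')|\ls Z\|g\|_R^*\|g'\|_R^* .
\end{equation}

{\bf 1. The case $\theta<n$.} Choose $d$ with $\frac\theta2<d<\min(1,\frac n2,\theta)$. Let $\sigma=\frac n2-d$, $u=H\alpha$ and $u'=H\alpha'$.

\emph{Weighted bounds for $u$.} We first claim that
\begin{equation}\label{uw}
\|u\|_{R,\w x^\sigma}\ls\|H_0\alpha\|_{R,\w x^\sigma}\ls R^{1-d}.
\end{equation}
Let $w=\min(\w x,T)^\sigma$. By duality, \eqref{B}, \eqref{H0} and Lemma \ref{mult} give $\|H_0\B u\|_{R,w}\le C\|u\|_{R,w\varpi}$. Since $\varpi\to0$, this is at most $\frac12\|u\|_{R,w}+C'\|u\|_{R,1}$. Also $\|u\|_{R,1}\ls\|\alpha\|_R^*\ls\|H_0\alpha\|_{R,1}$. As $u=H_0\alpha-H_0\B u$, the first inequality follows on letting $T\to\infty$.

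For the second, decompose the symbols of $\Lambda H_0$ and $R^{-1}H_0$ dyadically, the last piece being supported in $|\xi|\ls1/R$. The frequencies $|\xi|\gtrsim1$ contribute $O(1)$. The piece at frequency $1/r$, $1\le r\le R$, has a kernel $O(r^{1-n}\w{x/r}^{-\infty})$. Since $\alpha\in L^1\cap L^2_s$, its convolution with $\alpha$ is $O(r^{1-n/2+\tau})$ in $L^2_\tau$ for $\tau=0$ and $\tau=s$, and hence for $\tau=\sigma$. Summing $r^{1-d}$ proves \eqref{uw}.

Writing $u=(\Lambda^*\Lambda+R^{-2})^{-1}(\Lambda^*\Lambda u+R^{-2}u)$ and applying Lemma \ref{mult}, we also get $\|\w x^{\sigma-d}u\|\ls R^{1-d}\|u\|_{R,\w x^\sigma}\ls R^{2-2d}$. With $\sr=\w x/R$, these bounds and \eqref{B} yield, for any $g$,
\begin{equation}\label{Bu}
|(\B u,g)|\ls R^{-n/2}\big(R\|\varpi\,\sr^{-\sigma}\Lambda g\|+\|\varpi\,(\sr^\sigma+\sr^{\sigma-d})^{-1}g\|\big).
\end{equation}

\emph{The singular part.} We have $\varpi\le\varpi(R)(1+\sr^{-\theta})$, and also $\varpi\ls\varpi^{1/2}\le\varpi(R)^{1/2}(1+\sr^{-\theta/2})$. Suppose $\widehat g$ is supported in $|\xi|\le2/R$. Then $\|g\|_\infty\ls R^{-n/2}\|g\|$, so $\|\sr^{-\tau}g\|\ls\|g\|$ for $0\le\tau<\frac n2$. The exponents $\sigma+\frac\theta2$ and $\sigma-d+\theta$ lie in this range. Thus the two terms in the parentheses of \eqref{Bu} are $O(\varpi(R)^{1/2}\|g\|)$ and $O(\varpi(R)\|g\|)$. For the bounded multiplier $\sP=\sk H_0$ we obtain
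\begin{equation}\label{ku}
\sk u=\sP\alpha-\sP\B u,\qquad\|\sP\alpha\|\ls R^{-n/2},\qquad\|\sP\B u\|\ls R^{-n/2}\varpi(R)^{1/2}.
\end{equation}

The function $g=\E_0^{-1}\sP^2\alpha'$, which has norm $O(ZR^{2-n/2})$, allows a better bound. The symbol of $\Lambda\E_0^{-1}\sP^2$ is odd, so its kernel is $O(ZR^{1-n}\min(1,|x|/R))$. Since $d<s-\frac n2$, it follows that $R|\Lambda g|\ls ZR^{2-n}\sr^d$. In the first term of \eqref{Bu} we use this where $\sr\le1$, and the $L^2$ bound where $\sr\ge1$. The result is
\begin{equation}\label{cross}
|(\B u,\E_0^{-1}\sP^2\alpha')|\ls ZR^{2-n}\varpi(R).
\end{equation}

Finally, $z=\E_0^{-1}\sk u$ satisfies $\|z\|_{R,\varpi^{1/2}}\ls\varpi(R)^{1/2}R^{-1}\|z\|\ls Z\varpi(R)^{1/2}R^{1-n/2}$, and so does $z'=\E_0^{-1}\sk u'$. By \eqref{B} and \eqref{split},
\begin{equation}\label{quad}
((\E^{-1}-\E_0^{-1})\sk u,\sk u')=-(\B z,z')+(\E^{-1}\B z,\B z')=O(Z^3R^{2-n}\varpi(R)).
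\end{equation}
Apply the identity in \eqref{split} to both $\E$ and $\E_0$. It gives $\Phi=h_R+e_R$, where $h_R$ is holomorphic in the whole disc $|\la|<c_1R^{-2}$, and where, by \eqref{ku}--\eqref{quad},
\[
e_R=(\E^{-1}\sk u,\sk u')-(\E_0^{-1}\sP\alpha,\sP\alpha')=O(Z^3R^{2-n}\varpi(R)).
\]

\emph{Summation over scales.} Let $R\ge2$ and $r=c_1R^{-2}/2$. On the circle $|\la|=r$ we have $|\la+r|\le2\dist(\la,\R_-)$ and $h_R-h_{R/2}=e_{R/2}-e_R$. The maximum principle, applied to $(\la+r)^3(h_R-h_{R/2})$, and Cauchy's inequalities give
\[
|\partial_\la^N(h_R-h_{R/2})|\ls R^{2N+2-n}\varpi(R)\qquad\text{for }|\la|\le c_1R^{-2}/8 .
\]
Given $\la$ in the sector, let $R$ be the largest power of $2$ with $|\la|\le c_1R^{-2}/8$. We sum these bounds over the powers of $2$ up to $R$. As $h_1$ is bounded and $R^\theta\varpi(R)$ is nondecreasing, we get $\partial_\la^Nh_R(\la)=O(R^{2N+2-n}\varpi(R))$. The same bound holds for $\partial_\la^Ne_R(\la)$, because $Z\ls1$ on the disc of center $\la$ and radius $|\la|/2$. This is the required estimate.

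{\bf 2. The case $n=1$ and $1\le\theta<2$.} Here $\varpi\ls\w x^{-\theta}$. We work in the sector $|\arg\la|\le\frac{7\pi}8$. Let $k=\sqrt\la$, $R=c/|k|$ with $c^2<c_1$, and $\Lambda_k=(\Lambda,k)$. A dot stands for $\la\partial_\la$, and a superscript $t$ for the transpose.

In dimension one, $\Lambda$ has dense range. So \eqref{B} shows that $\B=\Lambda_k^tB\Lambda_k$, where $B(\la)$ is block diagonal, holomorphic near $0$, and bounded from $L^2_\tau$ to $L^2_{\tau+\theta}$ for $-\theta\le\tau\le0$. By \eqref{split}, $T=B-B\Lambda_k\E^{-1}\Lambda_k^tB$ is uniformly bounded between the same spaces. Put $Q=\Lambda_k\E_0^{-1}\Lambda_k^t$, $X=\Lambda_k\E_0^{-1}\alpha$ and $X'=\Lambda_k\E_0^{-1}\alpha'$. Then $T=B(1-QT)=(1-TQ)B$, and
\[
\Phi=-(TX,X'),\qquad\dot T=-T\dot QT+(1-TQ)\dot B(1-QT).
\]

Now $\E_0^{-1}=1+b(D)(\la-\partial_x^2)^{-1}$, and $(\la-\partial_x^2)^{-1}$ has the kernel $e^{-k|x-y|}/2k$. Hence $Q=O(1)$ on $L^2$, and $\dot Q=O(1/R)$ from $L^2_\tau$ to $L^2_{-\tau}$ for $\tau>\frac12$. The function $X-\Lambda_k\alpha$ is bounded. Its image under $\la\partial_\la$ is $O((\w x/R)^d)$ for every $d<1$, because $s\ge\frac32$. Both are $O(R^{1/2})$ in $L^2$. Therefore
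\[
\|X\|_{L^2_\tau}\ls R^{\tau+\frac12}\quad(-\tfrac12<\tau\le0),\qquad\|\dot X\|_{L^2_\tau}\ls R^{\tau+\frac12}\quad(-\tfrac32<\tau\le0).
\]
Let $0<2\eta<2-\theta$. We use $\tau=\eta-\frac12$ for $X,X'$ and $\tau=\frac12-\theta-\eta$ for $\dot X,\dot X'$. Then $(T\dot X,X')$ and $(TX,\dot X')$ are $O(R^{1-\theta})$, and $(\dot QTX,TX')=O(R^{2\eta-1})$. The term containing $\dot B=O(R^{-2})$ is $O(R^{-1})$, by the $L^2$ bounds. So $\dot\Phi=O(R^{1-\theta})$, and Cauchy's inequalities finish the proof.
\end{proof}

Define $c_N$ by $c_N\la^{\frac n2-1-N}=\int_0^\infty e^{-\la t}(-t)^N(4\pi t)^{-n/2}dt$. This function is also equal to $(2\pi)^{-n}\int\partial_\la^N(|\xi|^2+\la)^{-1}d\xi$.

\begin{theorem}\label{expan}
In $\vL(s,-s)$ one has
\[
\partial_\la^N(P+\la)^{-1}=c_N\la^{\frac n2-1-N}\Big(\w{\cdot,\gM}\gM+O\big(\varpi(|\la|^{-1/2})\big)\Big).
\]
\end{theorem}

\begin{proof}
We have $|b(\xi)\cos(x\cdot\xi)-\beta_0^2|\ls\min(1,|\xi|^2\w x^2)$. Hence $\partial_\la^N\E_0^{-1}$ has the kernel
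\[
c_N\la^{\frac n2-1-N}\big(\beta_0^2+O(\min(1,|\la|\w{x-y}^2))\big).
\]
Since $\theta<2$ and $\theta\le s-\frac n2$, the error in the parentheses has Hilbert-Schmidt norm $O(|\la|^{\theta/2})$ from $L^2_s$ to $L^2_{-s}$. With Proposition \ref{low}, this gives
\[
\partial_\la^N\E^{-1}=c_N\la^{\frac n2-1-N}\big(\beta_0^2(\cdot,1)1+O(\varpi(|\la|^{-1/2}))\big).
\]
By integration, the derivatives of lower order are $O(|\la|^{\frac n2-N})$.

Let $\gM f,\gM g\in\vH^s$, and put $\alpha_f(\la)=\Theta'G(\la)mf$. By Lemma \ref{green}, $\alpha_f$ is holomorphic near $0$ with values in $L^2_s$. By \eqref{schur},
\[
[(L+\la)^{-1}f,mg]=[Gmf,mg]+(\E^{-1}\alpha_f,\alpha_g).
\]
The first term is holomorphic near $0$. In the $N$-th derivative of the second, replacing $\alpha_f,\alpha_g$ by their values at $0$ causes an error $O(|\la|^{\frac n2-N})$. Finally $(mL+K)1=\beta_0\Theta1$, so $G(0)\Theta1=\beta_0^{-1}$ in the space with weight $\w x^{-s}$. Thus $\beta_0(\alpha_f(0),1)=(f,1)_m=\w{\gM f,\gM}$, which identifies the leading term.
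\end{proof}

\section{Large-time behavior of solutions}

\begin{proof}[Proof of Theorem \ref{main} (a)]
We use Nash's argument \cite{na}. On the bounded part of $\Gamma_t$ one has $L(L+\la)^{-2}=O(|\la|^{-1})$. So \eqref{contour} with $N=1$ gives $\|L(1+L)^{-1}e^{-tL}\|\ls1/t$ for large $t$.

Let $f$ be real with $\|f\|_{L^1(dxd\gamma)}+\|f\|\le1$. Put $y(t)=\|e^{-tL}f\|_m$ and $g=(1+L)^{-1}e^{-2tL}f$. Then
\[
\|Lg\|\ls y(t)/t,\qquad\|\na_vg\|_m^2=(Lg,g)_m\ls y(t)^2/t,\qquad\|g\|_{L^1(dxd\gamma)}\ls1 .
\]
For $R\ge1$, splitting the frequencies at $1/R$ gives $\|\Pi g\|\ls R\|\Lambda\Pi g\|+R^{-n/2}$. Since $e^{-2tL}f=g+Lg$, Proposition \ref{poinc} yields
\[
y(2t)\le CRt^{-1/2}y(t)+CR^{-n/2}.
\]
Take $R=\eta\sqrt t$ with $C\eta=2^{-1-n/4}$. For large $t$ we get $(2t)^{n/4}y(2t)\le\frac12t^{n/4}y(t)+C'$. As $y$ is bounded, it follows that
\begin{equation}\label{nash}
\|e^{-tL}f\|\ls\w t^{-n/4}\big(\|f\|_{L^1(dxd\gamma)}+\|f\|\big)\ls\w t^{-n/4}\|\w x^sf\| .
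\end{equation}
To conclude, use $[me^{-2tL}f,f']=[me^{-tL}f,e^{-tL}f']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b) and (c)]
For (b) take any $\theta\in\,]0,\min(1,s-\frac n2)[$, and for (c) take $\theta=2\ep$. Insert Theorem \ref{expan} into \eqref{contour}, with $\la_1$ small. By the definition of $c_N$, the leading term gives $(-t)^N(4\pi t)^{-n/2}\w{\cdot,\gM}\gM+O(e^{-ct})$. On the bounded part of $\Gamma_t$ we have $\varpi(|\la|^{-1/2})\le(t|\la|)^{\theta/2}\varpi(\sqrt t)$ and $|e^{t\la}|\ls e^{-ct|\la|}$. Hence
\[
S(t)=(4\pi t)^{-n/2}\big(\w{\cdot,\gM}\gM+O(\varpi(\sqrt t))\big)\qquad\text{in }\vL(s,-s),
\]
which proves both statements.
\end{proof}

\section{Sharpness of the conditions on the force}

\subsection{Periodic potentials}
In this subsection $\A$ and $m$ are those of a periodic potential $U$, and integrals in $x$ are mean values over a period. The letters $a\le1\le F$ denote positive numbers.

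\begin{lemma}\label{cell}
In each of the following cases there is a smooth potential $U$, periodic in each variable with period at most $8$, such that $0\le U\le2a$ and $|\na U|\le CF$, and with the stated properties. The functions $\psi,\psi_i$ are real, smooth, periodic in $x$ and even in $v$.
\begin{enumerate}
\item If $F\le a^{-1/2}$, there is $\psi$ with $\|\psi\|_++\|\A\psi\|_-\le C$ and $(v,\A\psi)_m=\omega e_1$, where $\omega\ge c(aF)^{1/2}$.
\item If $n\ge2$ and $F\le a^{-3/4}$, the same holds with $\omega\ge ca^{3/4}F$.
\item Let $n\ge2$ and $\ell>0$. If $a$ is small and $a^{3/4}F$ is large, there are $\psi_1,\dots,\psi_n$ with $\|\psi_i\|\le C$ and $\|\na_v\psi_i\|^2+\|v_i+\A\psi_i\|_-^2\le\ell$. In this case the constants depend on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $k=F/a$, $\delta=k^{-1/3}$ and $U=a(1-\cos kx_1)$. Take a nonzero even $g\ge0$ in $C_0^\infty(\R)$, and $g_1\in C_0^\infty(\R)$ with $g_1'(y)=yg(y)$. The function $\psi=\delta^{1/2}\sin(kx_1)g(v_1/\delta)$ is bounded in $\K^+$, and
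\[
\A\psi=\partial_{v_1}\big(k\delta^{5/2}\cos(kx_1)g_1(v_1/\delta)-\psi\,\partial_1U\big).
\]
Thus $\|\A\psi\|_-\ls k\delta^3+F\delta\le2$. Moreover $(v,\A\psi)_m=(\na U,\psi)_m=\omega e_1$ with $\omega\ge cF\delta^{3/2}=c(aF)^{1/2}$.

(2). We use the variable $y=Fx$ on the torus $[-4,4]^n$, so that $\A=F\A_y$. Put $r=|y|$ and $v_r=v\cdot y/r$. Fix $T\ge1$ and $A=40T$; the constants below depend on $T$. Let
\[
U=a\,\vartheta(r)\big(1-\cos(Ar/a)\big),
\]
where $\vartheta\in C_0^\infty(]0,4[)$, $0\le\vartheta\le1$, and $\vartheta=1$ on $[\frac12,3]$. The energy $E=\frac12|v|^2+U$ and the squared angular momentum $|y\wedge v|^2$ are annihilated by $\A_y$.

Consider the radii $r_i=2\pi ia/A$, $i\in\mathbb N$, which lie in $[1,2]$. In the shell $|r-r_i|\le\pi a/A$ we use the invariant
\[
E_i=E-\frac{|y\wedge v|^2}{2r_i^2}=\frac{v_r^2}2+U+\frac{|v|^2-v_r^2}2\Big(1-\frac{r^2}{r_i^2}\Big).
\]
For $|v|^2\le2T$, the last term is at most $3\pi Ta/A\le a/4$ in absolute value. Let $g$ be smooth with $0\le g\le1$, equal to $1$ on $]-\infty,\frac12]$ and to $0$ on $[1,\infty[$. For $|v|^2\le2T$, define $\Upsilon=a^{-1/2}g(E_i/a)$ in the $i$-th shell. Let $\Upsilon=0$ elsewhere. This function vanishes near the boundaries of the shells, where $U=2a$. So for $\zeta\in C_0^\infty(]0,T[)$, the function $\Upsilon_\zeta=\zeta(E)\Upsilon$ is smooth and even in $v$, and
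\[
\A_y(y_1\Upsilon_\zeta)=v_1\Upsilon_\zeta .
\]

On the support of $\Upsilon$ one has $|v_r|\le2\sqrt a$ and $|\na_vE_i|\ls\sqrt a$. This and the trace inequality in the variable $v_r$ give
\begin{equation}\label{trap}
\|y_1\Upsilon_\zeta\|_+\ls a^{-3/4},\qquad(|h|,\Upsilon)\ls\|h\|^{1/2}\|h\|_+^{1/2}\quad\text{for all }h .
\end{equation}
The mean $\overline\Upsilon(v)$ of $\Upsilon$ in $y$ is radial, and
\begin{equation}\label{mean}
c\le\overline\Upsilon(v)\le C/|v|\qquad\text{for }0<|v|^2\le2T .
\end{equation}
Indeed, since $n\ge2$, the directions $y/r$ with $|v_r|\le\tau$ have measure comparable to $\min(1,\tau/|v|)$. Also $\Upsilon=a^{-1/2}$ where $|v_r|\le\sqrt a/2$ and $U\le a/8$, and the latter condition holds on a fixed fraction of each shell.

Now take $T=1$, a fixed nonzero $\zeta\ge0$, and $\psi=a^{3/4}y_1\Upsilon_\zeta$. We choose $\zeta=1$ on $[\frac1{16},\frac12]$. Then $\A\psi=a^{3/4}Fv_1\Upsilon_\zeta$. The upper bounds in (2) follow from \eqref{trap}. The value of $(v,\A\psi)_m$ is a multiple of $e_1$ by symmetry. The lower bound on $\omega$ follows from the proof of \eqref{mean}, applied for $\frac18\le|v|^2\le\frac12$.

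(3). We keep this $U$, with $T$ large, and consider
\[
D_1=\inf_\psi\big(\|\na_v\psi\|_m^2+\|\N^{-1/2}(v_1+\A\psi)\|_m^2\big)\le1 .
\]
The infimum is over smooth periodic $\psi$, even and compactly supported in $v$. Note that $v_1+\A\psi$ is odd in $v$. Let $(p,h)$ be the element of least norm $(\|p\|_m^2+\|\na_vh\|_m^2)^{1/2}$ in the closure of the affine space of pairs $(\na_v\psi,\N^{-1}(v_1+\A\psi))$. Orthogonality gives $(p,\na_v\psi)_m+(h,\A\psi)_m=0$. Therefore
\begin{equation}\label{euler}
D_1=(h,v_1)_m,\qquad|(h,\A_y\psi)_m|\le F^{-1}\|\na_v\psi\|_m .
\end{equation}
Since $h$ is odd, the last inequality holds for test functions of any parity.

Consider a sequence with $a\to0$ and $a^{3/4}F\to\infty$. Then $h$ is bounded in $\K^+$ and $\A_yh\to0$ in $\K^-$. As $\na_yU$ is bounded, $v\cdot\na_yh$ is bounded in $\K^-$. On the torus one has $\|h\|_{H^{1/4}_yL^2(\gamma)}\ls\|h\|_++\|v\cdot\na_yh\|_-$ (\cite[Theorem 1.4]{aamn}). So along a subsequence, $h\to h_\infty$ strongly in $\K$, with $\|h_\infty\|\le1$. Since $\na_yU$ tends weakly to $0$, we get $v\cdot\na_yh_\infty=0$. Fourier series then show that $h_\infty$ depends only on $v$.

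Take $\psi=y_1\Upsilon_\zeta$ in \eqref{euler}. By \eqref{trap}, $(h,v_1\Upsilon_\zeta)_m\to0$, and we may replace $h$ by $h_\infty$ and $m\zeta(E)$ by $\zeta(|v|^2/2)$. Thus
\[
\int h_\infty\,v_1\,\overline\Upsilon\,\zeta(|v|^2/2)\,d\gamma\to0\qquad\text{for every }\zeta\in C_0^\infty(]0,T[).
\]
By \eqref{mean}, a subsequence of $\overline\Upsilon$ converges weakly-$*$, locally in $0<|v|^2<2T$, to a positive radial function. Hence $v_1h_\infty$ has mean zero on almost every sphere in this region. It follows that
\[
\limsup D_1\le\Big(\int_{|v|^2>2T}v_1^2\,d\gamma\Big)^{1/2},
\]
which is as small as we wish for large $T$. We take for $\psi_1$ a near minimizer minus its mean.

To bound $\psi_1$, let $\eta=\na_y\Delta_y^{-1}\Pi\psi_1$ and pair $\A_y\psi_1$ with $m^{-1}v\cdot\eta$, as in Proposition \ref{poinc}. This gives $\|\psi_1\|\le C_T(\|\na_v\psi_1\|+\|\A_y\psi_1\|_-)\le C_T'$. The other $\psi_i$ are obtained by permuting the coordinates.
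\end{proof}

\subsection{Perturbations on distant annuli}
Let $\vV_0$ be the set of $V\in C_0^\infty(\R^n)$ which vanish for $|x|\le1$ and satisfy \eqref{power}, where $C_0=C_0(n,\rho,\mu)$ is large. Fix $f\ge0$ in $C_0^\infty(\{|x|<1\})$ with $\int f\,dx=1$. Put
\[
p_V(t)=(e^{-tL}f,f)_m,\qquad r_V(\la)=\int_0^\infty e^{-\la t}p_V(t)\,dt,\qquad\la>0 .
\]
We need a variational formula of the kind used for effective diffusivities in \cite{fp}. For real $\Phi\in\D$ even in $v$, let
\[
Q_V(\Phi)=\|(\N+\la)^{1/2}\Phi\|_m^2+\|(\N+\la)^{-1/2}\A\Phi\|_m^2 ,
\]
and write $Q_V(\cdot,\cdot)$ for the associated bilinear form. If $u=(L+\la)^{-1}f$, then $u^o=-(\N+\la)^{-1}\A u^e$, and so $Q_V(u^e,\Phi)=(f,\Phi)$. Consequently
\begin{equation}\label{var}
2(f,\Phi)-Q_V(\Phi)=r_V(\la)-Q_V(\Phi-u^e)\le r_V(\la).
\end{equation}

Let $\chi\in C_0^\infty(\{1<|x|<4\})$ with $0\le\chi\le1$ and $\chi=1$ for $2\le|x|\le3$. Given $V_0\in\vV_0$ and a smooth $U$ with $0\le U\le2$, set
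\[
V_R=V_0+\chi(x/R)\,U,\qquad d_R(\ell)=R^{n-2}(r_{V_R}-r_{V_0})(\ell R^{-2}).
\]

\begin{lemma}\label{comp}
The following statements hold for all large $R$, with constants $C_M$ and $c>0$ independent of $V_0$, $R$ and $\ell$.
\begin{enumerate}
\item For any $M$ and $U$, $|d_R(\ell)|\le C_M\ell^{-M}$ for $1\le\ell\le R$.
\item If $0\le\kappa<2$, one can choose $U$ so that $V_R\in\vV_0$ and $d_R(1)\ge cR^{-\kappa}$.
\item If $\kappa<0$ and $\ell>0$ is fixed and small enough, one can choose $U$ so that $V_R\in\vV_0$ and $d_R(\ell)\ge c/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la=\ell R^{-2}$, where $\ell_0\le\ell\le R$ and $\ell_0>0$ is fixed. We first describe, for $|x|\sim R$, the solution $u=(L+\la)^{-1}f$ associated with $V_0$.

By Theorem \ref{main} (a), $\la\|u\|_m^2+\|\na_vu\|_m^2=r_{V_0}(\la)=O(\la^{-1/2})$. Hence $f_\la=(L_0+\la)u=f+\na V_0\cdot\na_vu$ is $O(\la^{-1/4})$ in $\K$, with support in a fixed ball. Testing the equation for $u$ with $1-m^{-1}$ gives $(f_\la,1)=1-\la(u,m-1)=1+O(\la^{1/4})$. The identity $(L_0+\la)^{-1}=G_0+(L_0+\la)^{-1}KG_0$ shows that
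\[
u=G_0f_\la+\I\phi,\qquad\phi=(\la-\Delta)^{-1}q,\qquad q=c_\la(D)\Theta'f_\la .
\]
By Lemma \ref{green}, $G_0f_\la$ is $O(R^{-\infty})$ in the norm of $\D$ on $|x|\ge R/2$. The function $q$ is $O(\la^{-1/4})$ in $\mathcal S(\R^n)$, and $\int q=1+O(\la^{1/4})$. Let $g_\ell$ be the Green function of $\ell-\Delta$. Taylor's formula gives, for every $M$,
\begin{equation}\label{far}
R^{n-2}\phi(Ry)=g_\ell(y)+o(\ell^{-M})\qquad\text{in }C^\infty(\R^n\setminus\{0\})
\end{equation}
as $R\to\infty$, uniformly in $\ell$. Also $g_\ell=O(\ell^{-M})$ in the same space for $\ell\ge1$. The region $|v|\ge R/4$ contributes $O(R^{-\infty})$ in what follows, since $\phi$ and its derivatives are bounded by powers of $R$.

(1). Let $\chi_0\in C_0^\infty(\{|x|<1\})$ be equal to $1$ for $|x|\le\frac12$, and put $h=R^{-1}v\cdot(\na\chi_0)(x/R)\,u$. For both $V=V_0$ and $V=V_R$ we have $(L+\la)(\chi_0(x/R)u)=f+h$, and $m=1$ on the supports of $f$ and $h$. By symmetry,
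\[
r_V(\la)=[\chi_0(x/R)u,f-h]+[h,(L+\la)^{-1}h].
\]
The first term is the same for the two potentials. By the energy identity, the second is at most $\|(\N+\la)^{-1/2}h\|^2\le\|h\|^2+\la^{-1}\|\Pi h\|^2$ in absolute value. Since $\Pi(v\I\phi)=-\Pi\I\na\phi$, \eqref{far} bounds this by $C_MR^{2-n}\ell^{-M}$.

For (2) and (3), $\ell$ is fixed, and $m,\A$ refer to $V_R$. Let $\chi_1\in C_0^\infty(\{\frac12<|x|<5\})$ be equal to $1$ for $1\le|x|\le4$, and put $\Phi=u^e+\chi_1(x/R)(\phi-u^e)$. The even part of $\I\phi-\phi$ is a second difference of $\phi$, so \eqref{far} gives $Q_{V_0}(\Phi-u^e)=O(R^{-n})$. Where $V_R\ne V_0$, we have $\Phi=\phi(x)$ and $m\le1$. Apply \eqref{var} to $\Phi$ with $V_0$ and to $\Phi+\tau\Psi$ with $V_R$, where $\Psi\in\D$ is real and even, and optimize in $\tau\in\R$. This gives
\begin{equation}\label{gain}
R^{2-n}d_R(\ell)\ge\frac12\int_{|x|\ge R}(1-m)|\na\phi|^2dx+\frac{\big((f,\Psi)-Q_{V_R}(\Phi,\Psi)\big)^2}{Q_{V_R}(\Psi)}-O(R^{-n}).
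\end{equation}
We now take $a=R^{-\rho}$. All the choices of $U$ below give $V_R\in\vV_0$ for large $R$.

(2). If $\mu\le0$, take $U=a$. The first term in \eqref{gain} is at least $cR^{2-n-\rho}$, and $\rho=\kappa<2$.

If $\mu>0$, we use Lemma \ref{cell} (2) with $F=R^\mu$ when $n\ge2$ and $\mu>\rho/2$. Otherwise we use Lemma \ref{cell} (1) with $F=R^{\min(\mu,\rho/2)}$. In both cases $\omega\ge cR^{-\kappa/2}$. Let $\Psi=\zeta(x/R)\psi$, where $\zeta\in C_0^\infty(\{2<|x|<3\})$ and $\int\zeta\,\partial_1g_1=1$. Then $(f,\Psi)=0$ and $Q_{V_R}(\Psi)\ls R^n$. By \eqref{far},
\[
Q_{V_R}(\Phi,\Psi)=\frac1{1+\la}\int\zeta(x/R)\,\na\phi\cdot m\Pi(v\A\psi)\,dx+O(1)=R\omega(1+o(1))+O(1).
\]
In the last step we replaced the periodic function $m\Pi(v\A\psi)$ by its mean $\omega e_1$. This costs $O(1)$, because $\zeta(x/R)\na\phi$ has gradient $O(R^{-n})$. Since $\kappa<2$, we have $R\omega\to\infty$, and \eqref{gain} gives the claim.

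(3). Use Lemma \ref{cell} (3) with $F=R^{\mu'}$, where $\frac34\rho<\mu'<\mu$. Let $\zeta\in C_0^\infty(\{|x|<3\})$ be equal to $1$ for $|x|\le2$, and put
\[
\Psi=\zeta(x/R)+R^{-1}\sum_i\psi_i\,(\partial_i\zeta)(x/R).
\]
Then $(f,\Psi)=1$, and $\A\Psi=R^{-1}\sum_i(v_i+\A\psi_i)(\partial_i\zeta)(x/R)+O(R^{n/2-2})$ in $\K^-$. So $Q_{V_R}(\Psi)\le C\ell R^{n-2}$ for large $R$, with $C$ independent of $\ell$.

It remains to bound $Q_{V_R}(\Phi,\Psi)$. For $\ell\le1$ and $\frac14\le|y|\le4$, one has $|\na g_\ell|+\ell^{1/2}g_\ell\le C$. By the Cauchy-Schwarz inequality, the region $|x|\ge R/2$ therefore contributes $O(\ell^{1/2})$. In $|x|\le R/2$ we have $\Psi=1$ and $\Phi=u^e$. By \eqref{nash} and the $L^1$ contraction, this region contributes at most
\[
C\la\int_0^\infty e^{-\la t}\min(1,R^{n/2}t^{-n/4})\,dt\le C'\ell^{1/4}.
\]
Thus $|Q_{V_R}(\Phi,\Psi)|\le\frac12$ if $\ell$ is small, and \eqref{gain} gives the claim.
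\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\vV$ be the closure of $\vV_0$ in the Fr\'echet space $C^\infty(\R^n)$. For $V\in\vV$, the function $u_0=f\gM$ does not depend on $V$, $\w{u_0,\gM}=1$, and $p_V(t)=\w{S(t)u_0,u_0}$. By Lemma \ref{real}, $p_V(t)$ is continuous in $V$. In each case we define closed sets $\mathcal F_j\subset\vV$, $j\ge1$, and show that they have empty interior. Baire's theorem then provides a potential outside all of them.

If $\mathcal F_j$ has interior points, it contains some $V_0\in\vV_0$ and the potentials $V_R$ of Lemma \ref{comp} for all large $R$, because $V_R\to V_0$ in $\vV$. Consider the finite difference $\sum_{i=0}^N(-1)^i\binom Ni d_R(\ell+iA)$, with $N=n+2$, $A\ge1$ and $\ell+NA\le R$. Writing it as a Laplace integral and using Lemma \ref{comp} (1), we find
\begin{equation}\label{diff}
d_R(\ell)\le C_MA^{-M}+R^n\int_0^\infty e^{-\ell\tau}(1-e^{-A\tau})^N\,|p_{V_R}-p_{V_0}|(R^2\tau)\,d\tau .
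\end{equation}
Recall also that $|p_V|\le\|f\|^2$.

(a). Let $\mathcal F_j=\{V;\ |p_V(t)|\le jt^{-n/2}\text{ for }t\ge1\}$. With $A=1$, \eqref{diff} gives $d_R(\ell)\le C_j\ell^{-1/2}$ for $\ell\le1$. For small $\ell$ this contradicts Lemma \ref{comp} (3).

(b). Let $\mathcal F_j=\{V;\ |(4\pi t)^{n/2}p_V(t)-1|\le\eta\text{ for }t\ge j\}$. Take $\ell=M=1$ and let $R\to\infty$. Then \eqref{diff} and Lemma \ref{comp} (2) give $c\le CA^{-1}+C\eta A^N$, with constants independent of $V_0$ and $j$. This is false if we first choose $A$ large and then $\eta$ small.

On the other hand, the sets $\{V;\ |(4\pi t)^{n/2}p_V(t)-1|<1/j\text{ for some }t>j\}$ are open. They contain $\vV_0$ by Theorem \ref{main}. So for generic $V\in\vV$, the function $(4\pi t)^{n/2}p_V(t)$ has $1$ as a limit point but does not converge to it.

(c). For rational $\ep\in\,]\kappa/2,1]$, let $\mathcal F_j=\{V;\ |p_V(t)-(4\pi t)^{-n/2}|\le jt^{-n/2-\ep}\text{ for }t\ge1\}$. Now \eqref{diff} and Lemma \ref{comp} (2) give $cR^{-\kappa}\le C_MA^{-M}+C_jA^NR^{-2\ep}$. Take $A=R^\eta$ with $0<N\eta<2\ep-\kappa$, and $M>\kappa/\eta$. Then the inequality fails for large $R$. We apply Baire's theorem to the countable family indexed by $j$ and $\ep$.

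For the last assertion, let $V$ satisfy \eqref{ass} and let $u_0\ge0$ have compact support, with $\w{u_0,\gM}=1$. Put $u_t=\gM\mathbf 1_{\{|x|\le A\sqrt t\}}$. The $L^1$ contraction gives $|\w{S(t)u_0,u_t}|\le1$, whereas $(4\pi t)^{-n/2}\w{\gM,u_t}\ge2$ if $A$ is large. Since $\|u_t\|_{\vH^s}\ls t^{s/2+n/4}$, \eqref{exp} forces $2\ep\le s-\frac n2$.

Finally, let $V=0$ and $\phi=(4\pi)^{-n/2}e^{-|x|^2/4}$. Then
\[
[e^{-tL_0}\I\phi,\I\phi]=(e^{(t+2)\Delta}\phi,\phi)=(4\pi(t+4))^{-n/2},
\]
so \eqref{exp} forces $\ep\le1$.
\end{proof}

\end{document}
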